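# Decay or degeneracy: the Kuznetsov and Westervelt equations with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the viscous Kuznetsov and Westervelt equations with Dirichlet conditions on a bounded domain of any dimension, for data of arbitrary size. We prove that a solution can break down only by degeneration of the coefficient $1-2k\psi_t$, and that pressure and velocity remain bounded when it does. If the forcing has finite duration, every solution either degenerates in finite time or converges exponentially to equilibrium. Both alternatives occur. Data of small energy give global solutions at any amplitude below the degeneracy level, while an explicit pointwise condition forces degeneracy.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded smooth domain. The velocity potential of a nonlinear sound wave is modelled by

$$\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=\partial_t\big(k\psi_t^2+\kappa|\nabla\psi|^2\big)+f,\qquad b,c,k>0,\quad \kappa\ge 0. \tag{K}$$

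This is Kuznetsov's equation [11] if $\kappa=1$ and Westervelt's equation if $\kappa=0$. The pressure is proportional to $\psi_t$ and the velocity is $-\nabla\psi$. The pressure formulations in [7, 8, 14, 15] arise by differentiating (K) in time.

Measure time in units of $b/c^2$, length in units of $b/c$, and $\psi$ in units of $b/(2kc^2)$. With $u=\psi_t$ and $\sigma=\kappa/(2kc^2)\ge0$, the Dirichlet problem becomes

$$\begin{gathered}(1-u)u_t=\Delta u+\Delta\psi+2\sigma\nabla\psi\cdot\nabla u+f,\qquad \psi_t=u,\\ u|_{\partial\Omega}=g,\qquad (\psi,u)|_{t=0}=(\psi_0,\psi_1).\end{gathered} \tag{1}$$

The equation degenerates at $u=1$.

### Previous results

Global existence and decay for **small** data are due to Mizohata and Ukai [16] and Kaltenbacher and Lasiecka [7, 8]. Meyer and Wilke [14, 15] obtained them in all dimensions and in optimal $L^p$ spaces. Dekkers and Rozanova-Pierrat [4] treated the Cauchy problem.

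The most recent advance is due to Boudjeriou and Winkler [3]. For a general class of equations, they need smallness only in first-order spaces $W^{1,r}\times W^{1,q}$ with $r\ge q>2n$. For large data, their continuation criterion leaves two possibilities: degeneracy, or blow-up of a first-order Sobolev norm of $\psi_t$.

Blow-up is known for the inviscid equation (see [4]) and, by work of Nikolić and Winkler [17], for the third-order Jordan–Moore–Gibson–Thompson equation. To my knowledge, three questions have remained open for (1):

1. Do large solutions break down?
2. By which mechanisms can they do so?
3. What happens to the large solutions that are global?

This paper answers all three.

### Results

Fix $p>n+2$ and write $Q_T=\Omega\times(0,T)$. Throughout, we assume

$$\psi_0\in W^2_p(\Omega),\qquad \psi_1\in W_p^{2-2/p}(\Omega),\qquad \max\psi_1<1.$$

We also assume $f\in L^\infty(Q_T)$ and $g\in W^{2,1}_p(Q_T)$ for all finite $T$, with $g(0)=\psi_1$ on $\partial\Omega$. There is then a unique maximal solution on an interval $[0,T_*)$, with $u\in W^{2,1}_p(Q_T)$ for $T<T_*$ and $u<1$ on $\overline\Omega\times[0,T_*)$; see Section 2.

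We call the problem *homogeneous* if $f=g=0$ and $\psi_0|_{\partial\Omega}=0$. We write $\Delta_D$ for the Dirichlet Laplacian and $\lambda_1$ for the first eigenvalue of $-\Delta_D$.

**Theorem 1 (degeneracy is the only breakdown mechanism).** *If $T_*<\infty$, then*

$$\sup_{t<T_*}\big(\|u(t)\|_\infty+\|\psi(t)\|_{W^2_p}\big)<\infty\qquad\text{and}\qquad \lim_{t\uparrow T_*}\max_{\overline\Omega}u(t)=1 .$$

**Theorem 2 (dichotomy).** *Suppose that $f$ and $g$ vanish for all large $t$. Then exactly one of the following holds.*

*(i) $T_*<\infty$, and the solution degenerates as in Theorem 1.*

*(ii) $T_*=\infty$, and there are a harmonic function $\psi_\infty$ and constants $C,\gamma>0$ such that*

$$\|\psi(t)-\psi_\infty\|_{W^2_p}+\|u(t)\|_{W_p^{2-2/p}}\le Ce^{-\gamma t}.$$

*For the homogeneous problem with $\|\nabla\psi_0\|_\infty+\|\psi_1\|_\infty\le M$, there is a constant $C_M=C(M,\Omega,\sigma)$ such that*

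$$\|u(t)\|_\infty+\|\nabla\psi(t)\|_\infty\le C_M\qquad\text{for all }t<T_*.$$

*For that problem, $T_*\le C_M$ in case (i). In case (ii), $\psi_\infty=0$ and every $\gamma<\min\{\lambda_1/2,1\}$ is admissible.*

Thus every global solution decays exponentially, as small solutions do in [15]. Unbounded growth, persistent oscillation and degeneration in infinite time are all impossible.

**Theorem 3 (global solutions of large amplitude).** *For all $M>0$ and $\delta_0\in(0,1)$ there is $\epsilon_0>0$ such that the homogeneous problem has $T_*=\infty$ whenever*

$$\|\nabla\psi_0\|_\infty+\|\psi_1\|_\infty\le M,\qquad \psi_1\le1-\delta_0,\qquad \|\nabla\psi_0\|_2+\|\psi_1\|_2\le\epsilon_0 .$$

No derivative of the pressure enters these conditions. The initial pressure may be arbitrarily negative and arbitrarily close to the degeneracy level.

**Theorem 4 (degeneracy occurs).** *Consider the homogeneous problem, and put*

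$$U_0=(-\Delta_D)^{-1}\big[(1-\psi_1)^2+2\sigma|\nabla\psi_0|^2\big].$$

*(a) If $\psi_0(x_0)\le-1-\sqrt{U_0(x_0)}$ at some $x_0\in\Omega$, then $T_*\le\sqrt{U_0(x_0)}$.*

*(b) For every $\Omega$ and $\sigma$, this condition holds on an open set of data that contains pairs $(\psi_0,0)$ with $\psi_0\in C_c^\infty(\Omega)$. If $n\ge2$, then $\|\nabla\psi_0\|_2$ can be arbitrarily small. If $\sigma<1$, the condition holds for $(-A\varphi,0)$ for all large $A$, where $\varphi>0$ is the first Dirichlet eigenfunction.*

*(c) Let $\sigma=0$, and let $(\eta_0,\eta_1)\neq(0,0)$ be any homogeneous data with $\eta_1\le0$. Then the solution with data $A(\eta_0,\eta_1)$ degenerates in finite time for all large $A$.*

By (b), the number $\epsilon_0$ in Theorem 3 must depend on $M$ when $n\ge2$. The sign condition in (c) only ensures that $A\eta_1<1$ for all $A>0$. Our constants depend on the rescaled domain, so nothing is claimed about the limit $b\to0$.

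### Method

We integrate the equation in time to obtain an ordinary differential equation for $\Delta\psi$. This idea goes back to Andrews [1] and Pego [18] in viscoelasticity. It is related to the effective viscous flux in Hoff's small-energy theory of compressible flow [6]. The variable $\psi_t+\psi$ is also used in [3].

The main new ingredients are:

- a maximum principle that bounds the pressure below by the potential (Lemma 6);
- an exact Lyapunov functional for every $\sigma$ (Section 4.1);
- a pointwise bound for a time primitive of the potential, which prevents concentration in every dimension (Section 4.3).

## 2. Tools

All constants may depend on $\Omega,\sigma,p$. From now on, $c$ and $C$ denote generic positive constants. We use the embeddings

$$W^{2,1}_p(Q_T)\subset C([0,T];W^{2-2/p}_p)\subset C([0,T];C^1(\overline\Omega))$$

and four standard results.

**(A) The Krylov–Tso estimate** ([10], [19], [13, Ch. VII]). Let $Q=\Omega\times(t_0,t_1)$, let $\mu\in C(\overline Q)$ be positive, and let $V$ be a bounded vector field. Suppose that $y\in W^{2,1}_p(Q)$ is nonpositive on the parabolic boundary and that

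$$\mu y_t-\Delta y-V\cdot\nabla y\le F\quad\text{a.e. on }\{y>0\}.$$

Then

$$\max y\le C\,\|\mu^{-1/(n+1)}F_+\|_{L^{n+1}(\{y>0\})}.$$

Here $C$ depends only on $\Omega$ and on a bound for $\|\mu^{-1/(n+1)}V\|_{L^{n+1}(Q)}$. In particular, $C$ is independent of $\mu$ when $V=0$. The case $F=0$ is the maximum principle.

**(B) Aleksandrov's estimate** [5, Thm. 9.1]. If $y\in W^2_p(\Omega)$, $y\le0$ on $\partial\Omega$, and $-\Delta y\le K$ on $\{y>0\}$ with $K\geq0$, then

$$\max y\le CK|\{y>0\}|^{1/n}.$$

Applying this to $y-\|y\|_1^{1/(n+1)}$ gives

$$y|_{\partial\Omega}=0,\quad -\Delta y\le K\text{ in }\Omega\quad\Longrightarrow\quad\max y\le C(K)\|y\|_1^{1/(n+1)}. \tag{2}$$

**(C) Interpolation** [2, Lemma A.2]. If $y\in W^2_p(\Omega)$ vanishes on $\partial\Omega$, then

$$\|\nabla y\|_\infty^2\le C\|y\|_\infty\|\Delta y\|_\infty .$$

**(D) Parabolic regularity** ([13, Ch. VII], [12, Ch. IV]). Let $u$ be a strong solution of

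$$(1-u)u_t-\Delta u-V\cdot\nabla u=F,\qquad K^{-1}\le1-u\le K,\quad |V|\le K,\quad\|F\|_{L^p}\le K.$$

The Krylov–Safonov estimate up to the boundary controls a Hölder norm of $u$, and hence of the leading coefficient. Linear $L^p$ theory then has two consequences.

- If the bounds hold on $Q_T$ with $T<\infty$, and the initial and boundary data are as in Section 1, then $u\in W^{2,1}_p(Q_T)$.
- If they hold on $Q=\Omega\times(t-1,t+1)$ and $u|_{\partial\Omega}=0$, then

$$\|u\|_{W^{2,1}_p(\Omega\times(t,t+1))}\le C(K)\big(\|F\|_{L^p(Q)}+\|u\|_{L^p(Q)}\big). \tag{3}$$

**Local existence.** Write (1) as

$$(1-\psi_1)u_t-\Delta u=(u-\psi_1)u_t+\Delta\psi+2\sigma\nabla\psi\cdot\nabla u+f,\qquad\psi=\psi_0+\int_0^tu .$$

Let $u^*$ solve the linear problem with zero right side and data $(\psi_1,g)$ [12, Thm. IV.9.1]. Consider the functions with these initial and boundary values that lie within distance $1$ of $u^*$ in $W^{2,1}_p(Q_T)$.

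As $T\to0$, we have $\|u-\psi_1\|_\infty\to0$ uniformly on this set. Differences of its elements satisfy

$$\|u-\tilde u\|_\infty+\|\psi-\tilde\psi\|_{C([0,T];W^2_p)}\le o(1)\,\|u-\tilde u\|_{W^{2,1}_p}.$$

The right side, as a map into $L^p(Q_T)$, therefore has size and Lipschitz constant $o(1)$. The contraction principle gives a unique local solution. Restarting shows that a solution extends past $T$ if $u\in W^{2,1}_p(Q_T)$ and $\sup_{Q_T}u<1$.

**Notation.** Put

$$m=1-u,\qquad\beta(u)=u-\tfrac12u^2,\qquad \mathcal L=m\partial_t-\Delta-2\sigma\nabla\psi\cdot\nabla .$$

Let $h_\lambda(s)=(e^{\lambda s}-1)/\lambda$ for $\lambda>0$, let $h_0(s)=s$, and write $h=h_{2\sigma}$. Each $h_\lambda$ is increasing and convex, and $h_\lambda(s)\ge s$.

**Lemma 5.** *Let $Q,\mu,y$ be as in (A), with $y\le0$ on the parabolic boundary. Suppose that $y\le K$ and*

$$\mu y_t-\Delta y\le K|\nabla y|^2+K\min\{\mu,1\}.$$

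*Then $\max y\le C(K)\,|\{y>0\}|^{1/(n+1)}$.*

*Proof.* The function $\tilde y=h_K(y)\ge y$ has the same sign as $y$ and satisfies

$$\mu\tilde y_t-\Delta\tilde y\le Ke^{K^2}\min\{\mu,1\}.$$

Apply (A) with $V=0$, and use $\mu^{-1/(n+1)}\min\{\mu,1\}\le1$. ∎

## 3. The structure of the equation and the proof of Theorem 1

Set $N=\beta(u)-\sigma|\nabla\psi|^2$. This function is continuous and satisfies $N\le\frac12$. Equation (1) reads

$$N_t=\Delta(\psi_t+\psi)+f. \tag{4}$$

Define $Z$, $\chi$ and $r$ by

$$Z_t+Z=N,\quad Z(0)=N(0),\qquad \chi=\Delta_D^{-1}(N-Z),\qquad r=\psi-\chi .$$

Then $\chi$ vanishes on the parabolic boundary, and

$$Z\le\tfrac12,\qquad \Delta\chi=\beta(u)-\sigma|\nabla\psi|^2-Z. \tag{5}$$

Since $(\partial_t+1)(N-Z)=N_t$, equation (4) gives

$$-\Delta(r_t+r)=f,\qquad (r_t+r)|_{\partial\Omega}=g+\psi_0+\int_0^tg,\qquad r(0)=\psi_0. \tag{6}$$

So $r$ is determined linearly by the data. By the elliptic maximum principle and $L^p$ theory, $r_t+r\in L^\infty(Q_T)\cap L^p(0,T;W^2_p)$ for every finite $T$. Hence

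$$r\in C([0,T];W^2_p),\qquad r_t\in L^\infty(Q_T).$$

**Lemma 6.** *Let $T\le T_*$. Suppose that $|\psi_1|\le K$ and that, on $Q_T$,*

$$\psi\le K,\qquad |r|+|r_t|+|\nabla r|+|f|\le K.$$

*Then $u\ge3\psi-C(K)$ on $Q_T$, with $C(K)$ independent of $T$.*

*Proof.* We have $\mathcal Lu=\Delta\psi+f$ and $\mathcal L\psi=mu-\Delta\psi-2\sigma|\nabla\psi|^2$. Therefore

$$\mathcal L(u+\psi)=u-u^2-2\sigma|\nabla\psi|^2+f .$$

By (5) and the identity $mu-\beta(u)=-\frac12u^2$,

$$\mathcal L\chi=-\tfrac12u^2-\sigma|\nabla\psi|^2+Z-mr_t+2\sigma\nabla\psi\cdot\nabla r .$$

Let $\xi=u+\psi-4\chi=u-3\psi+4r$. Then

$$\mathcal L\xi=u^2+u+f-4Z+4(1-u)r_t+2\sigma|\nabla\psi-2\nabla r|^2-8\sigma|\nabla r|^2 .$$

Since $Z\le\frac12$, there is $K_1=K_1(K)>0$ such that $\mathcal L\xi\ge0$ wherever $u\le-K_1$.

Put $K_2=K_1+7K$. Because $u\le\xi+7K$, we have $\mathcal L\xi\ge0$ on $\{\xi<-K_2\}$. Moreover, $\xi=\psi_1+\psi_0$ initially and $\xi=r_t+r$ on $\partial\Omega$, so $\xi\ge-2K$ on the parabolic boundary. The maximum principle on each $Q_{T'}$, $T'<T$, gives $\xi\ge-K_2$. ∎

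**Lemma 7.** *Suppose that $|u|+|\chi|+|\nabla r|\le K$ on $Q_T$. Then there is $C=C(K)$ such that, for $t<T$,*

$$\|\Delta\chi(t)\|_\infty\le C\Lambda(t),\qquad\|\nabla\chi(t)\|_\infty^2\le C\|\chi(t)\|_\infty\Lambda(t),$$

*where $\Lambda(t)=\exp\big(C\int_0^t\|\chi(s)\|_\infty\,ds\big)$.*

*Proof.* By (5),

$$\Delta h_\sigma(\chi)=e^{\sigma\chi}\big(\beta(u)-Z-2\sigma\nabla\chi\cdot\nabla r-\sigma|\nabla r|^2\big).$$

Applying (C) to $h_\sigma(\chi)$ gives

$$\|\nabla\chi\|_\infty^2\le C\|\chi\|_\infty\big(1+\|Z\|_\infty+\|\nabla\chi\|_\infty\big).$$

By Young's inequality,

$$\|\nabla\chi\|_\infty^2\le C\|\chi\|_\infty(1+\|Z\|_\infty). \tag{7}$$

Hence $\|N\|_\infty\le C+C\|\chi\|_\infty\|Z\|_\infty$. Also $\|N(0)\|_\infty\le C$, since $\psi_0=r(0)$. The equation $Z_t+Z=N$ now yields

$$\|Z(t)\|_\infty\le C+C\int_0^t\|\chi\|_\infty\|Z\|_\infty\,ds .$$

Gronwall's lemma gives $\|Z\|_\infty\le C\Lambda$. The claims follow from (7) and $\Delta\chi=N-Z$. ∎

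**Proof of Theorem 1.** Let $T=T_*<\infty$. Since $u<1$, we have $\psi\le\max\psi_0+T$. Lemma 6 gives $\psi_t\ge3\psi-C$. Integrating this inequality bounds $\psi$ below on $Q_T$, and then Lemma 6 bounds $u$ below. By Lemma 7, $\Delta\chi$ is bounded. Thus $\psi=\chi+r$ is bounded in $W^2_p$, which proves the first assertion. In particular, $\nabla\psi$ is bounded.

Suppose that the second assertion fails. Then $\max u(t_j)\le1-3\delta$ for some $\delta>0$ and some sequence $t_j\uparrow T$. For large $j$, uniform continuity gives $g\le1-2\delta$ on $\partial\Omega\times[t_j,T]$.

As long as $u\le1-\delta$ on $[t_j,t]$, estimate (A) applied to $u-(1-2\delta)$ gives

$$u\le1-2\delta+C_\delta\|\Delta\psi+f\|_{L^{n+1}(\Omega\times(t_j,T))}.$$

For large $j$ the right side is less than $1-\delta$. By continuity, $u<1-\delta$ on all of $[t_j,T)$.

Therefore $\sup_{Q_T}u<1$, and (D) gives $u\in W^{2,1}_p(Q_T)$. The solution extends past $T_*$, a contradiction. ∎

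## 4. Time-independent estimates and the proofs of Theorems 2 and 3

In this section $f=g=0$. Let $\psi_\infty\in W^2_p$ be the harmonic function with the boundary values of $\psi_0$. Put

$$\phi=\psi-\psi_\infty,\qquad\phi_0=\phi(0),\qquad a=\nabla\psi_\infty .$$

Both $\phi$ and $u$ vanish on $\partial\Omega$. By (6),

$$r=\psi_\infty+e^{-t}\phi_0,\qquad\chi=\phi-e^{-t}\phi_0 .$$

Let $M$ bound $\|\psi_0\|_{C^1}+\|\psi_\infty\|_{C^1}+\|\psi_1\|_\infty$. For the homogeneous problem, this quantity is comparable to the one in Theorem 2.

In Sections 4.1–4.6, the estimates hold on $[0,T_*)$, whether or not $T_*$ is finite. Their constants depend on the data only through $M$. In particular, they do not depend on a lower bound for $m$.

### 4.1. A Lyapunov functional

Define

$$H(u)=\int_0^u(1-s)h(s)\,ds,\qquad E(t)=\int_\Omega \Big(H(u)+\tfrac12|\nabla\phi|^2\Big),\qquad E_0=E(0).$$

The equation is

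$$mu_t=\Delta u+\Delta\phi+2\sigma\nabla\phi\cdot\nabla u+2\sigma a\cdot\nabla u. \tag{8}$$

Multiply by $h(u)$ and integrate. The last term contributes nothing, since $\operatorname{div}a=0$. Because $h'-2\sigma h=1$, the two terms containing $\phi$ contribute

$$-\int\nabla\phi\cdot\nabla u=-\frac{d}{dt}\,\frac12\int|\nabla\phi|^2.$$

Hence

$$E'=-\int_\Omega e^{2\sigma u}|\nabla u|^2. \tag{9}$$

For $\sigma=0$ this is the known energy identity [4, §2].

For $0\le u\le1$ we have $H(u)\ge u^2/2-u^3/3\ge u^2/6$. For $s<0$ we have

$$(1-s)|h(s)|\ge\frac{(1+|s|)|s|}{1+2\sigma|s|}\ge c|s|.$$

So $H(u)\ge cu^2$ for all $u\le1$, and

$$\|u\|_2^2+\|\phi\|_{W^1_2}^2\le CE(t)\le CE_0\le C. \tag{10}$$

### 4.2. An upper bound for the potential

By (5),

$$-\Delta\chi\le2\sigma|\nabla\chi|^2+Z-\beta(u)+2\sigma|\nabla r|^2. \tag{11}$$

Let $\ell(t)$ be affine with $|\ell'|\le K$, and put $y=\chi-\ell$. Then $y_t\le u+C+K$, so

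$$\begin{aligned}(2-u)y_t-\Delta y&\le2\sigma|\nabla y|^2+(2-u)(u+C+K)+\tfrac12u^2-u+C\\&\le2\sigma|\nabla y|^2+C(K).\end{aligned} \tag{12}$$

The last step holds because the polynomial in $u$ has leading coefficient $-\frac12$. This is the inequality required in Lemma 5, with $\mu=2-u\ge1$.

Fix $T<T_*$. Suppose that $B=\max_{\overline{Q_T}}\chi>2$, and let this maximum be attained at time $t_1>0$. Take

$$t_0=\max\{t_1-1,0\},\qquad \ell(t)=B-1+t_1-t.$$

On $\Omega\times(t_0,t_1)$, the function $y$ is nonpositive on the parabolic boundary and has maximum $1$. By (10), the set $\{y>0\}\subset\{\chi>B-1\}$ has measure at most $C(B-1)^{-2}$. Lemma 5 therefore gives $B\le C$.

Together with Lemma 6, this proves

$$\chi\le C,\qquad u\ge3\chi-C. \tag{13}$$

### 4.3. A lower bound for the potential

Put

$$\tilde N=N+\sigma|a|^2,\qquad\tilde Z=Z+\sigma|a|^2,\qquad\Phi=\Delta_D^{-1}\tilde Z .$$

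Then $\Phi\in C^1([0,T_*);C(\overline\Omega))$, and

$$\tilde Z_t+\tilde Z=\tilde N,\qquad\Phi_t=\chi,\qquad\Delta(\Phi+\chi)=\tilde N\le C. \tag{14}$$

By (10), $\|\tilde N\|_1\le CE^{1/2}$. Hence $\|\Phi\|_1\le C\|\tilde Z\|_1\le C$. Also $\|\Phi(0)\|_\infty\le C$.

We claim that, for each $\alpha>0$,

$$-\Delta\big[\Phi+h(\chi+\alpha)\big]\le C_\alpha\quad\text{on }\{\chi\ge-\alpha\}. \tag{15}$$

On this set, (13) shows that $u$ is bounded and that $\nu=e^{2\sigma(\chi+\alpha)}$ lies in $[1,C_\alpha]$. Using (11) and $\tilde Z\ge Z$, we get

$$-\Delta\big[\Phi+h(\chi+\alpha)\big]\le(\nu-1)Z+\nu\big(2\sigma|\nabla r|^2-\beta(u)\big).$$

Since $Z\le\frac12$, this proves (15).

Fix $t$, let $B=\max\Phi(\cdot,t)$, and consider

$$y=\Phi-B+h(\chi+1).$$

If $B$ is large, then $y\le0$ on $\partial\Omega$. On $\{y>0\}$ we have both $\chi>-1$ and $\Phi>B-C$. By (15), (B) and the $L^1$ bound for $\Phi$,

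$$\max y\le C(B-C)^{-1/n}\le\tfrac12\qquad\text{if }B\ge B_0,$$

where $B_0$ depends on the data only through $M$. At a maximum point of $\Phi(\cdot,t)$, it follows that $\chi+1\le h(\chi+1)\le\frac12$. That is, $\Phi_t\le-\frac12$ there.

On the other hand, if the maximum of $\Phi$ over $\overline{Q_T}$ is attained at a positive time, then $\Phi_t\ge0$ at that point. Consequently

$$\Phi\le\max\{B_0,\|\Phi(0)\|_\infty\}\le C .$$

By (14) and the maximum principle, $\Phi+\chi\ge-C$. Thus $\chi\ge-C$, and (13) gives

$$|\chi|+|\phi|+|u|\le C. \tag{16}$$

### 4.4. Decay of the energy

Let $G(u)=\int_0^u(1-s)e^{2\sigma s}ds$ and $I=\int_\Omega G(u)\phi$. Testing (8) with $e^{2\sigma u}\phi$ gives

$$I'=\int G(u)u-\int e^{2\sigma u}\Big(|\nabla\phi|^2+\nabla\phi\cdot\nabla u+2\sigma\phi|\nabla u|^2-2\sigma\phi\,a\cdot\nabla u\Big).$$

By (16) and the Poincaré and Young inequalities,

$$I'\le-c\|\nabla\phi\|_2^2+C\|\nabla u\|_2^2,\qquad |I|\le CE\le C\big(\|\nabla u\|_2^2+\|\nabla\phi\|_2^2\big).$$

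For a small fixed $\eta>0$, the functional $E+\eta I$ is comparable to $E$. By (9) and (16), it satisfies $(E+\eta I)'\le-cE$. Hence

$$E(t)\le CE_0e^{-\gamma t}. \tag{17}$$

### 4.5. Uniform decay of the potential and the velocity

From now on, $\varepsilon(t)$ denotes any function of the form $CE_0^\theta e^{-\gamma t}$. The constants $C,\theta,\gamma>0$ depend on the data only through $M$ and may change from line to line. Since $E_0\le C$, bounds of this form are preserved by sums, positive powers and convolution with decaying exponentials.

By (10), (14) and (17),

$$\|u\|_2+\|\phi\|_2+\|\chi\|_2+\|\tilde N\|_1+\|\tilde Z\|_1+\|\Phi\|_1\le\varepsilon(t). \tag{18}$$

Interpolating with the $L^\infty$ bounds on the data, we also get

$$\|\phi_0\|_\infty+\|\Phi(0)\|_\infty\le C\|\nabla\phi_0\|_p+C\|\tilde N(0)\|_p\le\varepsilon(0).$$

Let $\alpha$ be the bound for $|\chi|$ in (16).

*Upper bound for $\chi$.* Given $t_1\in(0,T_*)$ and $\eta>0$, take $t_0=\max\{t_1-1,0\}$ and $\ell=\eta+\alpha(t_1-t)$. By (12), Lemma 5 and (18),

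$$\max\chi(t_1)\le\eta+C\big(\varepsilon(t_1)/\eta\big)^{1/(n+1)} .$$

Optimizing in $\eta$ gives $\chi\le\varepsilon(t)$.

*Lower bound for $\chi$.* With this $\alpha$, inequality (15) holds throughout $\Omega$. By (2) and (18),

$$\Phi+h(\chi+\alpha)-h(\alpha)\le\varepsilon(t).$$

Convexity of $h$ and $\Phi_t=\chi$ give $\Phi+e^{2\sigma\alpha}\Phi_t\le\varepsilon(t)$. Integrating in time, we obtain $\Phi\le\varepsilon(t)$.

By (14), estimate (2) also applies to $-(\Phi+\chi)$, and gives $\Phi+\chi\ge-\varepsilon(t)$. Hence $\chi\ge-\varepsilon(t)$.

We have shown that $\|\chi\|_\infty\le\varepsilon(t)$. The function $\Lambda$ in Lemma 7 is therefore bounded. That lemma gives $\|\Delta\chi\|_\infty\le C$ and $\|\nabla\chi\|_\infty\le\varepsilon(t)$. Since $\Delta\chi=\tilde N-\tilde Z$ and $\phi=\chi+e^{-t}\phi_0$, interpolation with (18) yields

$$\|\phi\|_\infty+\|\Delta\chi\|_p+\|u\|_p\le\varepsilon(t),\qquad\|\nabla\phi\|_\infty\le Ce^{-\gamma t}. \tag{19}$$

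### 4.6. An upper bound for the pressure

Let $v=u+\phi$. By (16), $|v|\le C_1$ for some constant $C_1$. We compute

$$\mathcal Lv=mu-2\sigma|\nabla\phi|^2-2\sigma a\cdot\nabla\phi\le m+2\sigma|a||\nabla\phi| .$$

Fix $\delta\in(0,1)$. By (19), there is $t_\delta=t_\delta(M)\ge0$ such that $2\sigma|a||\nabla\phi|\le\delta$ for $t\ge t_\delta$. If $a=0$, we take $t_\delta=0$.

We may assume $\Omega\subset\{0<x_1<d\}$. Put

$$\zeta=e^{\rho d}-e^{\rho x_1},\qquad \rho=1+2\sigma\sup|\nabla\psi|\le C.$$

Then $0\le\zeta\le C$ and $\mathcal L\zeta\ge1$.

Let $\ell\ge\delta$ be an affine function of time with $|\ell'|\le C_1$, and set $y=v-2\delta\zeta-\ell$. For $t\ge t_\delta$ we have $\mathcal Ly\le Cm-\delta$. Therefore

$$my_t-\Delta y\le Cm+C|\nabla y|-\delta\le C\min\{m,1\}+\frac C\delta|\nabla y|^2,$$

where we used $m\le C$. This is the inequality required in Lemma 5, with $\mu=m$. The measure of $\{y>0\}\subset\{v>\delta\}$ is controlled by (18).

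For $t_1\ge t_\delta+1$, apply Lemma 5 on $(t_1-1,t_1)$ with $\ell=\delta+C_1(t_1-t)$. Using $u=v-\phi$ and (19), we obtain

$$\max u(t)\le C\delta+C_\delta\,\varepsilon(t)\qquad\text{for }t_\delta+1\le t<T_*. \tag{20}$$

If $a=0$, apply it also on $(0,t_1)$ for $t_1\le1$, with $\ell=\delta+\max v(0)$. This gives

$$\max u(t)\le\max\psi_1+C\delta+C_\delta\,\varepsilon(0)\qquad\text{for }t\le1,\ t<T_*. \tag{21}$$

In (20) and (21), $C$ and $\varepsilon$ do not depend on $\delta$.

### 4.7. Conclusion

**Proof of Theorem 3.** Here $a=0$, $t_\delta=0$ and $E_0\le C\epsilon_0^2$. First choose $\delta$ with $C\delta\le\delta_0/4$. Then choose $\epsilon_0$ so small that $C_\delta\varepsilon(0)\le\delta_0/4$. By (20) and (21), $u\le1-\delta_0/2$ on $[0,T_*)$. Theorem 1 gives $T_*=\infty$. ∎

**Proof of Theorem 2.** If $T_*<\infty$, Theorem 1 gives (i). If $T_*=\infty$, we may restart the solution after $f$ and $g$ have vanished. It thus suffices to consider $f=g=0$.

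The uniform bounds on $u$ and $\nabla\psi$ are (16) and (19). Fixing a small $\delta$ in (20), we find $T_0=T_0(M)$ such that

$$u\le\tfrac12\qquad\text{for }T_0\le t<T_* .$$

By Theorem 1, either $T_*\le T_0$ or $T_*=\infty$.

Suppose that $T_*=\infty$. For $t\ge T_0+1$, apply (3) with $F=\Delta\phi=\Delta\chi+e^{-t}\Delta\phi_0$. By (19),

$$\|\phi(t)\|_{W^2_p}+\|u\|_{W^{2,1}_p(\Omega\times(t,t+1))}\le C'e^{-\gamma t}, \tag{22}$$

where $C'$ also depends on $\|\psi_0\|_{W^2_p}$. The trace embedding gives (ii).

It remains to identify the rate for the homogeneous problem. Let $\omega_0=\min\{\lambda_1/2,1\}$ and

$$\mathbb E=W^2_p(\mathbb R_+;L^p)\cap W^1_p(\mathbb R_+;W^2_p).$$

We use [15, Lemma 4]: if $0<\omega<\omega_0$ and $e^{\omega t}F\in L^p(\Omega\times\mathbb R_+)$, then the equation

$$\psi_{tt}-\Delta\psi-\Delta\psi_t=F,$$

with our initial and boundary data, has a unique solution with $e^{\omega t}\psi\in\mathbb E$.

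In our case $F=uu_t+2\sigma\nabla\psi\cdot\nabla u$. By (22), $e^{\omega t}\psi\in\mathbb E$ for some small $\omega>0$. Whenever this holds, $e^{2\omega t}F\in L^p$. The cited lemma, including its uniqueness statement, then allows us to replace $\omega$ by any positive $\omega'<\min\{2\omega,\omega_0\}$. Finitely many iterations reach any rate below $\omega_0$. ∎

## 5. Proof of Theorem 4

**(a)** Define

$$U=(-\Delta_D)^{-1}\big[m^2+2\sigma|\nabla\psi|^2\big]=(-\Delta_D)^{-1}(1-2N).$$

Then $U>0$ in $\Omega$, and (4) gives $U_t=2(u+\psi)$. Since $\psi_t=u<1$, we obtain

$$0<U(x,s+t)\le U(x,s)+2\big(1+\psi(x,s)\big)t+t^2 \tag{23}$$

for all $x\in\Omega$ and $s,t\ge0$ with $s+t<T_*$. Under the hypothesis, the right side is nonpositive at $x=x_0$, $s=0$, $t=\sqrt{U_0(x_0)}$. This proves (a).

**(b)** Take $\psi_1=0$ and $\psi_0=-A\eta$, where $\eta(x_0)=1$. Put

$$\tau=(-\Delta_D)^{-1}1,\qquad J=\big[(-\Delta_D)^{-1}|\nabla\eta|^2\big](x_0).$$

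The condition in (a) becomes

$$A-1\ge\sqrt{\tau(x_0)+2\sigma JA^2}.$$

If $2\sigma J<1$, it holds strictly for all large $A$. The strict form of the condition in (a) is open in the data.

To make $J$ small, let $\Gamma$ be the Green function of $-\Delta_D$ with pole $x_0$, and fix $0<s_0<\sup\Gamma$. Choose a smooth function $\vartheta_0$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $L>0$, set

$$\vartheta(s)=\vartheta_0\big(L^{-1}\log(s/s_0)\big),\qquad\eta=\vartheta(\Gamma).$$

Then $\eta\in C_c^\infty(\Omega)$, and $\eta=1$ near $x_0$.

For smooth $q$ supported in $[s_0e^{-L},s_0]$, testing $-\Delta\Gamma=\delta_{x_0}$ with $\int_0^\Gamma q$ gives

$$\int_\Omega q(\Gamma)|\nabla\Gamma|^2=\int_0^\infty q(s)\,ds.$$

Consequently

$$J=\int_0^\infty s\,\vartheta'(s)^2ds=\frac1L\int_{\mathbb R}(\vartheta_0')^2,\qquad\|\nabla\eta\|_2^2=\int_0^\infty\vartheta'(s)^2ds\le\frac{e^L}{s_0}J .$$

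Choose $L$ with $2\sigma J<1$, and then choose $A$. Neither choice depends on $s_0$. If $n\ge2$, then $\sup\Gamma=\infty$, and letting $s_0\to\infty$ makes $\|\nabla\psi_0\|_2$ arbitrarily small.

Finally, let $\eta=\varphi/\max\varphi$, and let $x_0$ be a maximum point. Then

$$-\Delta\big(\eta-\tfrac12\eta^2\big)=\lambda_1\eta(1-\eta)+|\nabla\eta|^2\ge|\nabla\eta|^2 .$$

So $J\le\frac12$, and $2\sigma J<1$ whenever $\sigma<1$.

**(c)** We use a variant of Kaplan's eigenfunction method [9]. Let $\sigma=0$ and consider a global solution. Normalize $\int\varphi=1$ and write $\langle v\rangle=\int v\varphi$. Put

$$Y=\langle U\rangle=\langle m^2\rangle/\lambda_1,\qquad z=\langle\psi\rangle,\qquad D=1+E_0 .$$

Then $Y'=2(z+z')$ and $z'=1-\langle m\rangle$. Averaging (23) and taking $t=\sqrt{Y(s)}$ gives

$$z\ge-1-\sqrt Y. \tag{24}$$

Here $H(u)=u^2/2-u^3/3$, so (9) implies $\langle m^3\rangle\le CD$. The inequalities $\langle m^2\rangle^2\le\langle m\rangle\langle m^3\rangle$ and $\langle m\rangle^2\le\langle m^2\rangle$ give

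$$-C\sqrt Y\le z'\le1-cY^2/D, \tag{25}$$

with constants depending only on $\Omega$.

We claim that

$$Y(t)\le C\sqrt D\qquad\text{for all }t\ge0. \tag{26}$$

Let $R=L\sqrt D$, where $L>1+1/\lambda_1$ is large. By Theorem 2, $Y(t)\to1/\lambda_1<R$. If $Y$ is ever at least $2R$, there is therefore an interval $[t_0,t_1]$ with

$$Y(t_0)=2R,\qquad Y(t_1)=R,\qquad R\le Y\le2R\ \text{ on }[t_0,t_1].$$

On this interval, (25) gives $-C\sqrt R\le z'\le-cL^2/2$. Since $Y'(t_0)\le0$, we have $z(t_0)\le-z'(t_0)\le C\sqrt R$. Together with (24) and the monotonicity of $z$, this yields

$$|z|\le C\sqrt R,\qquad |Y'|\le C\sqrt R,\qquad t_1-t_0\le C\sqrt R/L^2 .$$

Hence $R=Y(t_0)-Y(t_1)\le CR/L^2$. This is false for large $L$, which proves (26).

Now suppose that the data $A(\eta_0,\eta_1)$ give global solutions for arbitrarily large $A$. From here on, constants may depend on $(\eta_0,\eta_1)$. There are three cases.

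- If $\eta_1\ne0$, then $Y(0)\ge cA^2$ and $\sqrt D\le CA^{3/2}$. This contradicts (26).
- If $\eta_1=0$ and $\eta_0$ is negative somewhere, then $U_0=\tau$ does not depend on $A$. Part (a) gives a contradiction.
- If $\eta_1=0$ and $\eta_0\ge0$, then $z(0)=c_0A$ with $c_0>0$. By (26) and (25), we have $Y\le C_0A$ and $z'\ge-C\sqrt A$. Thus
$$C_0A\ge Y(t)\ge2c_0At-C\sqrt A\,(t+t^2).$$
Taking $t=C_0/c_0$ and letting $A\to\infty$ gives a contradiction. ∎
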